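\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\hX}{\widehat X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Ds}{D_\sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}[theorem]{\indent Proposition}
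\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{assumption}[theorem]{\indent Assumption}
\newtheorem{remark}[theorem]{\indent Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Viscosity Solutions of Path Dependent PDE Systems and the Feynman--Kac Formula for Multidimensional Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\bf Abstract.}
Wang, Yong and Zhang associated a non-local path dependent partial differential equation (PPDE) with a forward-backward stochastic Volterra integral equation (FBSVIE). They identified the Feynman--Kac function as its unique viscosity solution when the backward equation is scalar, the generator is bounded and nondecreasing in $y$, and the forward coefficients are smooth. We remove all these restrictions. The backward equation may have any dimension, and every component of the generator may depend on the whole matrix $z$. The forward coefficients are Lipschitz, may degenerate, and may have a fractional singularity with any positive Hurst index. Such systems have no order structure, so we require instead that the squared distance from the unknown to each smooth function be a pointwise viscosity subsolution of a linear equation. We prove that this local property is equivalent to the Feynman--Kac representation, for Hilbert space valued systems with any continuous generator of at most quadratic growth. In the scalar case we obtain uniqueness without monotonicity for the original notion of solution as well. Coupled FBSVIEs and equations involving the diagonal of the gradient are treated as applications.

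\medskip
{\bf Keywords.} Stochastic Volterra integral equation, system of path dependent PDEs, Feynman--Kac formula, viscosity solution, gradient coupling, singular kernel.

\medskip
{\bf AMS Subject Classifications.} 60H20, 60H30, 35D40, 35K40, 35R15.
\end{quote}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented filtration $\mathbb F=\{\mathcal F_t\}$. Consider first the parabolic system for $u=(u^1,\dots,u^m)$:
\begin{equation}\label{PDE}
\pa_su^i+\frac12{\rm tr}\big[\sigma\sigma^\top\pa^2_{xx}u^i\big]+\pa_xu^i\,b+f^i(s,x,u,\pa_xu\,\sigma)=0,\qquad (s,x)\in(0,T)\times\R^n .
\end{equation}
The backward stochastic differential equation (BSDE) attached to \eqref{PDE} by Pardoux--Peng \cite{PP} is well posed for every $m$ when $f$ is Lipschitz. Its interpretation through viscosity solutions is more limited: one assumes that $m=1$, or that $f^i$ involves the gradient of $u^i$ only \cite{IK,PPR}. The reason is that a test function touching $u^i$ gives no information on the gradients of the other components.

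We study this question for the {\it forward-backward stochastic Volterra integral equation} (FBSVIE)
\begin{equation}\label{FBSVIE}
\begin{aligned}
X_t&=\bx_t+\int_0^tb(t,r,X_\cdot)dr+\int_0^t\sigma(t,r,X_\cdot)dW_r,\\
Y_t&=g(t,X_\cdot)+\int_t^Tf(t,r,X_\cdot,Y_r,Z^t_r)dr-\int_t^TZ^t_rdW_r,
\end{aligned}
\qquad t\in[0,T],
\end{equation}
where $X$ and $Y$ take values in $\R^n$ and $\R^m$. Using the lift of Viens--Zhang \cite{VZ}, Wang--Yong--Zhang \cite{WYZ} connected \eqref{FBSVIE} with the {\it path dependent PDE} (PPDE)
\begin{equation}\label{PPDE}
\left\{\begin{aligned}
&\cA U(t,s,\bx)+f\big(t,s,\bx,U(s,s,\bx),\Ds U(t,s,\bx)\big)=0,\qquad 0\les t\les s<T,\\
&U(t,T,\bx)=g(t,\bx).
\end{aligned}\right.
\end{equation}
Here $\bx$ is a continuous path on $[0,T]$. Writing $\varphi^{s,\bx}$ for the path $\varphi(\cdot,s,\bx)$, $\varphi=b,\sigma$, the operators are
\begin{equation}\label{ops}
\cA u:=\pa_su+\frac12\big\langle\pa^2_{\bx\bx}u,(\sigma^{s,\bx},\sigma^{s,\bx})\big\rangle+\big\langle\pa_\bx u,b^{s,\bx}\big\rangle,\qquad
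\Ds u:=\big\langle\pa_\bx u,\sigma^{s,\bx}\big\rangle .
\end{equation}
For nonsmooth $f$ and $g$, \cite[Theorems 4.5 and 4.7]{WYZ} show that \eqref{FBSVIE} yields the unique viscosity solution of \eqref{PPDE} under the following restrictions.

\smallskip
$\bullet$ The backward equation is scalar: $m=1$.

$\bullet$ The generator $f$ is nondecreasing in $y$. Because of the non-local term $U(s,s,\bx)$, this cannot be arranged by an exponential change of variables.

$\bullet$ The functions $b,\sigma,\pa_tb,\pa_t\sigma$ are nonsingular and twice differentiable in $\bx$, with bounded Lipschitz derivatives. The functions $f,g$ are bounded and Lipschitz in $\bx$.

\smallskip
Our main result, Theorem \ref{thm-main}, establishes the Feynman--Kac formula and uniqueness without any of them. The dimension $m$ is arbitrary. The functions $f,g$ are continuous with polynomial growth in $\bx$, and $f$ is Lipschitz in $(y,z)$, with no sign condition and no diagonal structure. The coefficients $b,\sigma$ are Lipschitz in $\bx$ and may blow up like $(t-r)^{H-1/2}$, for any $H>0$.

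For $m>1$ a notion of solution has to be supplied. If $u$ is a smooth solution of $\cA u+F(s,\bx,\Ds u)=0$, $\phi$ is any smooth vector valued function and $e=u-\phi$, then $\cA|e|^2=2e\cdot\cA e+|\Ds e|^2$, and so
\begin{equation}\label{idea}
\cA|e|^2+2e\cdot\cA\phi+\sup_z\big\{2e\cdot F(s,\bx,z)-|z-\Ds\phi|^2\big\}\ges0 .
\end{equation}
The unknown is now differentiated only through the scalar function $|e|^2$. Hence \eqref{idea} has a meaning in the pointwise viscosity sense for continuous $u$, and we take it as the definition. For a scalar equation on $\R^n$ it is equivalent to that of Crandall--Ishii--Lions \cite{CIL}.

Taking the supremum over $z$ seems to discard information. Theorems \ref{thm-to} and \ref{thm-from} show that nothing is lost: a continuous function satisfies \eqref{idea} for all $\phi$ if and only if it solves the backward equation along the forward process. This holds for every continuous $F$ with at most quadratic growth in $z$, and for $u$ with values in a Hilbert space. To our knowledge the equivalence is new for \eqref{PDE} too (Corollary \ref{cor-finite}). The proof has two parts. A projection argument shows that pointwise subsolutions of linear PPDEs give submartingales. We then recover the semimartingale decomposition of $u$ from the family of submartingales attached to the functions $|u-\phi|^2$.

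The improvement over \cite{WYZ} does not come from the change of definition. When $m=1$, every viscosity solution in the sense of \cite{WYZ} is one in our sense. Theorem \ref{thm-scalar} therefore gives uniqueness in their sense without monotonicity. It also gives their comparison principle without smoothness or boundedness.

We add two applications. For coupled FBSVIEs, the classical solution assumed in \cite[Theorem 5.1]{WYZ} can be replaced by a Lipschitz viscosity solution. For equations containing the diagonal gradient $\Ds U(s,s,\bx)$, such as equilibrium HJB equations, we obtain a notion of viscosity solution and a uniqueness theorem. We do not prove existence in general for these two classes, and type-II backward equations are not considered.

Subsection \ref{sect-lit} discusses earlier work, and Section \ref{sect-pre} contains the probabilistic tools. Linear PPDEs are studied in Section \ref{sect-linear} and systems in Section \ref{sect-FK}. Section \ref{sect-scalar} deals with the scalar case, and Section \ref{sect-ext} with the applications.

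\subsection{Related literature}\label{sect-lit}

The definition in \cite{WYZ} follows Ekren--Keller--Touzi--Zhang \cite{EKTZ}, where test functions touch the solution in mean. For scalar semilinear PPDEs with a semimartingale state, Ren--Touzi--Zhang \cite{RTZ} proved comparison with Lipschitz volatility through a submartingale characterization. Pointwise theories for scalar path dependent HJB equations are due to Zhou \cite{Zhou} and Cosso--Gozzi--Rosestolato--Russo \cite{CGRR}. For Volterra dynamics, Bonesini--Jacquier--Pannier \cite{BJP} and Gasteratos--Pannier \cite{GP} constructed classical solutions with singular kernels and smooth data, and Possama\"i--Talbi \cite{PT} studied control problems with regular kernels.

Systems coupled through the gradient have been treated with weak or mild solutions, in which a generalized gradient is part of the solution; see \cite{BPS,BR}. Katzourakis \cite{Kat} developed a different notion based on Young measures. Testing with distances goes back to Kruzhkov \cite{Kru}, and appears in the dissipative solutions of Portilheiro \cite{Por} and in Darling's description of martingales on manifolds by convex functions \cite{Dar}. Inequality \eqref{idea} is also related to the viability condition of Buckdahn--Quincampoix--R\u{a}\c{s}canu \cite{BQR} and the geometric equations of Soner--Touzi \cite{ST}. Freezing a non-local term in order to avoid monotonicity was used for integro-differential equations by Hamad\`ene--Morlais \cite{HM}. Reduction to finite dimensions by partial maximization is an idea of Lions \cite{Lions}. Coercive terms in test functions are customary in infinite dimensions \cite{FGS}.

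For Volterra equations with the diagonal value of $Z$ we refer to Wang--Yong \cite{WY}, Hamaguchi \cite{Ham} and Hern\'andez--Possama\"i \cite{HP}. As in the last two papers, we use differentiability in $t$ to define the diagonal. Classical solutions of the corresponding nondegenerate PDEs were obtained by Lei--Pun \cite{LP}. For coupled Volterra systems under monotonicity conditions, see Li--Wang--Yong \cite{LWY}.

\section{Preliminaries}\label{sect-pre}

Let $\X=C([0,T];\R^n)$ with the supremum norm $\|\cdot\|$, and let $\T^2_+=\{(t,s):0\les t\les s\les T\}$. The space $\Lambda_t=[t,T]\times\X$ carries the distance $|s-s'|\vee\|\bx-\bx'\|$. If $B$ is an open ball of $\Lambda_t$, then $2B$ is the concentric ball with twice the radius. The letter $C$ denotes constants which may change from line to line.

The coefficients $b,\sigma,f$ of \eqref{FBSVIE} are non-anticipative: at time $r$ they depend on $\bx$ only through $\bx|_{[0,r]}$. We use this only to identify the lifted equations below with \eqref{FBSVIE}. The other arguments allow dependence on the whole path.

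\subsection{The lifted forward equation}

\begin{assumption}\label{ass-F}
The map $(b,\sigma)$, valued in $\R^n\times\R^{n\times d}$, is continuous on $\{0\les r<l\les T\}\times\X$ and differentiable in $l$. For some $H\in(0,\frac12)$, for $\varphi=b,\sigma$ and $j=0,1$,
\[
|\pa_l^j\varphi(l,r,{\bf 0})|\les C(l-r)^{H-\frac12-j},\qquad
|\pa_l^j\varphi(l,r,\bx)-\pa_l^j\varphi(l,r,\bx')|\les C(l-r)^{H-\frac12-j}\|\bx-\bx'\|.
\]
\end{assumption}

This covers fractional kernels with any Hurst index in $(0,1)$. It also covers the coefficients of \cite[Assumption 2.1]{WYZ} which are continuous in $r$. Continuity of the coefficients in $r$ is used in the viscosity theory of \cite{WYZ} as well.

Set $\varphi(l,r,\bx)=0$ for $l\les r$. By uniform integrability, $(r,\bx)\mapsto\varphi^{r,\bx}=\varphi(\cdot,r,\bx)$ is continuous into $L^1(0,T)$, and it is Lipschitz in $\bx$. Let $K(a)=a^{H-1/2}{\bf 1}_{\{a>0\}}$ and $\kappa(l,l',r)=C|K(l-r)-K(l'-r)|$, with $C$ large. Then
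\begin{equation}\label{kappa}
\begin{aligned}
|\varphi^{r,\bx}_l-\varphi^{r,\bx}_{l'}|&\les\kappa(l,l',r)(1+\|\bx\|),\\
|(\varphi^{r,\bx}-\varphi^{r,\bx'})_l-(\varphi^{r,\bx}-\varphi^{r,\bx'})_{l'}|&\les\kappa(l,l',r)\|\bx-\bx'\|.
\end{aligned}
\end{equation}
Fix $2<q<q_1<2/(1-2H)$, and put $\theta=H-\frac12+\frac1{q_1}>0$ and $\gamma=\frac1q-\frac1{q_1}>0$. Scaling gives $\|\kappa(l,l',\cdot)\|_{L^{q_1}}\les C|l-l'|^\theta$. By H\"older's inequality,
\begin{equation}\label{kappaq}
\|\kappa(l,l',\cdot)\|_{L^q(s,s+\delta)}\les C\delta^\gamma|l-l'|^\theta .
\end{equation}
We also fix an even integer $p\ges 2q/(q-2)$ with $\theta p>2$.

\begin{lemma}\label{lem-max}
Let $p'\ges p$. Let $\eta\ges0$ and $h(l,\cdot)$, $l\in[0,T]$, be progressively measurable, with $\E\int_0^T\eta_r^{p'}dr<\infty$, $h(0,\cdot)=0$ and $|h(l,r)-h(l',r)|\les\kappa(l,l',r)\eta_r$. Then $I^r_l=\int_s^rh(l,r')dW_{r'}$ has a version continuous in $(r,l)$, and
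\[
\E\sup_{s\les r\les s_1}\|I^r\|^{p'}\les C\,\E\int_s^{s_1}\eta_r^{p'}dr .
\]
The same holds with $dr'$ in place of $dW_{r'}$.
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy and H\"older inequalities and \eqref{kappaq} give
\[
\E\sup_{s\les r\les s_1}|I^r_l-I^r_{l'}|^{p'}\les C|l-l'|^{\theta p'}\,\E\int_s^{s_1}\eta_r^{p'}dr .
\]
Apply Kolmogorov's criterion to the $C([s,s_1])$-valued process $l\mapsto I^\cdot_l$, which vanishes at $l=0$.
\end{proof}

By Lemma \ref{lem-max} and Picard iteration, on any stochastic basis the $\X$-valued equation
\begin{equation}\label{lift}
\hX^r=\bx+\int_s^rb^{r',\hX^{r'}}dr'+\int_s^r\sigma^{r',\hX^{r'}}dW_{r'},\qquad r\in[s,T],
\end{equation}
has a unique strong solution $\hX^r=\hX^{s,\bx,r}$, continuous in $r$. We put $\hX^r=\bx$ for $r<s$. Gronwall's inequality gives, for $p'\ges p$,
\begin{equation}\label{Xest}
\begin{aligned}
\E\sup_r\|\hX^{s,\bx,r}\|^{p'}&\les C(1+\|\bx\|^{p'}),\\
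\E\sup_r\|\hX^{s,\bx,r}-\hX^{s',\bx',r}\|^{p'}&\les C\|\bx-\bx'\|^{p'}+C(1+\|\bx\|^{p'})|s-s'|.
\end{aligned}
\end{equation}
Uniqueness implies the flow property, so $\hX$ is Markov. Note that $\hX^r_l=\hX^T_l$ for $l\les r$. Thus for $s=0$ the path $X=\hX^T$ solves the first equation of \eqref{FBSVIE}, and $\hX$ is the lift used in \cite{VZ,WYZ}.

\subsection{The Feynman--Kac function}

\begin{assumption}\label{ass-B}
The maps $f:\T^2_+\times\X\times\R^m\times\R^{m\times d}\to\R^m$ and $g:[0,T]\times\X\to\R^m$ are continuous, and $f$ is Lipschitz in $y$ and in $z$ with constant $L_0$. For some $k\ges1$, $|f(t,r,\bx,0,0)|+|g(t,\bx)|\les C(1+\|\bx\|^k)$.
\end{assumption}

\begin{proposition}\label{prop-U}
Under Assumptions \ref{ass-F} and \ref{ass-B}, there is exactly one continuous $U:\T^2_+\times\X\to\R^m$ of polynomial growth with the following property. For all $(t,s,\bx)$, the process $\tY^t_r=U(t,r,\hX^{s,\bx,r})$ satisfies
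\begin{equation}\label{rep}
\tY^t_r=g(t,\hX^T)+\int_r^Tf\big(t,r',\hX^{r'},U(r',r',\hX^{r'}),Z^t_{r'}\big)dr'-\int_r^TZ^t_{r'}dW_{r'},\qquad r\in[s,T],
\end{equation}
for some progressively measurable $Z^t$ with $\int_s^T|Z^t_r|^2dr<\infty$ a.s.
\end{proposition}

\begin{proof}
Let $k'\ges k$ and let $V$ be continuous on $\Lambda_0$ with $|V|\les C(1+\|\bx\|^{k'})$. Solve the Lipschitz BSDE \eqref{rep} with $V(r',\cdot)$ in place of $U(r',r',\cdot)$, and call $U[V](t,s,\bx)$ its value at time $s$. By \eqref{Xest} and the stability of BSDEs \cite[Chapter 4]{Zhang}, $U[V]$ is continuous with growth of order $k'$, and
\[
|U[V]-U[V']|^2(t,s,\bx)\les C\,\E\int_s^T|V-V'|^2(r,\hX^r)dr .
\]
By the flow property, the solution of the BSDE is $U[V](t,r,\hX^r)$. The map sending $V$ to $(s,\bx)\mapsto U[V](s,s,\bx)$ is a contraction for the norm $\sup e^{\lambda s}|V(s,\bx)|/(1+\|\bx\|^{k'})$ when $\lambda$ is large. Its fixed point gives $U$.

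Conversely, let $U$ have the stated property. Since $\E\sup_r|\tY^t_r|^2<\infty$, It\^o's formula for $|\tY^t|^2$ and localization give $\E\int_s^T|Z^t_r|^2dr<\infty$. Hence $U=U[V]$, where $V$ is the diagonal of $U$, and $V$ is the fixed point for large $k'$.
\end{proof}

Taking $s=0$ in \eqref{lift} and using the flow property, we see that $Y_t=U(t,t,\hX^t)$ solves the second equation of \eqref{FBSVIE}. We call $U$ the {\it Feynman--Kac function}. It is the function studied in \cite{WYZ}.

\subsection{Cylindrical functions and It\^o's formula}

Let $\cC$ be the set of {\it cylindrical functions}
\[
\psi(s,\bx)=\Psi\big(s,\ell_1(\bx),\dots,\ell_N(\bx)\big),\qquad \ell_i(\bx)=\int_0^T\mu_i(l)\cdot\bx_l\,dl,
\]
where $\Psi\in C^{1,2}([0,T]\times\R^N)$ and $\mu_i\in L^\infty(0,T;\R^n)$. The $\ell_i$ extend to $L^1$. Thus $\cA\psi$ and $\Ds\psi$ in \eqref{ops} are defined by the chain rule, are continuous, and are bounded on bounded sets. The stochastic Fubini theorem and the usual It\^o formula give
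\begin{equation}\label{Ito}
d\psi(r,\hX^r)=\cA\psi(r,\hX^r)dr+\Ds\psi(r,\hX^r)dW_r .
\end{equation}

Let $\Pi(r,\bx)$ be the orthogonal projection onto the space of row vectors
\[
\Big\{\int_0^T\mu(l)^\top\sigma(l,r,\bx)dl:\ \mu\in C([0,T];\R^n)\Big\}\subset\R^{1\times d}.
\]
It is Borel measurable, by Gram--Schmidt applied to a countable dense family of $\mu$. By continuity in $l>r$, we have $\sigma(l,r,\bx)\Pi(r,\bx)=\sigma(l,r,\bx)$ for all $l$. Write $\Pi_r=\Pi(r,\hX^r)$. The next lemma lets us dispense with ellipticity.

\begin{lemma}\label{lem-range}
Let $u$ be a real continuous function such that $u(r,\hX^r)=A_r+\int_s^rZdW$ on $[s,T]$, with $A$ continuous, adapted and of finite variation. Then $Z_r\Pi_r=Z_r$ for a.e.\ $(r,\omega)$.
\end{lemma}

\begin{proof}
Enlarge the space by an independent Brownian motion $W^\circ$. Let $dW'=\Pi dW+(I-\Pi)dW^\circ$, with $\Pi=I$ before time $s$. By L\'evy's theorem $W'$ is a Brownian motion. Since $\sigma\Pi=\sigma$, the process $\hX$ also solves \eqref{lift} driven by $W'$. By pathwise uniqueness, it is the same functional of $W'$ as of $W$. Hence $u(r,\hX^r)=A'_r+\int_s^rZ'dW'$, where $(A',Z')$ is the functional $(A,Z)$ evaluated at $W'$. Taking the covariation with $W$ gives $Z=Z'\Pi$, and so $Z\Pi=Z$.
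\end{proof}

\section{Viscosity Subsolutions of the Linear PPDE}\label{sect-linear}

Assumption \ref{ass-F} is in force from now on, and $t\in[0,T)$ is fixed in this section. Smooth functions on $\X$ are too few to produce maximum points; see Remark \ref{rem-sharp}. We therefore allow series of smooth supersolutions to be added to them.

\begin{definition}\label{def-sub}
(i) A {\it penalty at} $(s,\bx)$ is a series $\chi=\sum_k\chi_k$, finite at $(s,\bx)$, where $\chi_k\in\cC$ satisfy $\chi_k\ges0$ and $\cA\chi_k\les0$ on a neighborhood of $(s,\bx)$ independent of $k$.

(ii) Let $O\subset\Lambda_t$ be open, $w:O\to\R$ be continuous and $h:O\to(-\infty,\infty]$. We write $\cA w+h\ges0$ {\it in the viscosity sense} in $O$ if $(\cA\psi+h)(s,\bx)\ges0$ whenever $(s,\bx)\in O$, $t<s<T$, $\psi\in\cC$, $\chi$ is a penalty at $(s,\bx)$, and $w-\psi-\chi$ has a local maximum at $(s,\bx)$.
\end{definition}

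By \eqref{Ito} and monotone convergence, a penalty at $(s,\bx)$ satisfies
\begin{equation}\label{super}
\E\chi(\tau,\hX^{s,\bx,\tau})\les\chi(s,\bx)
\end{equation}
for all stopping times $\tau\ges s$ not exceeding the exit time from a small ball around $(s,\bx)$.

We first construct a penalty with compact sublevel sets. Put $\nu=\theta-2/p\in(0,1)$, and let $\|\cdot\|_\nu$ be the sum of the supremum norm and the $\nu$-H\"older seminorm.

\begin{lemma}\label{lem-pen}
Let $\|\bx\|\les R$ and $0<\delta\les1\wedge(T-s)$. There is a lower semicontinuous function $\chi:[s,s+\delta]\times\X\to[0,\infty]$ such that
\begin{equation}\label{penest}
\chi(r,\bx)\les C_R\,\delta,\qquad \|\by-\bx\|_\nu^p\les C_R\,\delta^{\gamma p}\chi(r,\by).
\end{equation}
It is a penalty at every $(r,\by)$ with $s<r<s+\delta$, $\|\by-\bx\|<1$ and $\chi(r,\by)<\infty$.
\end{lemma}

\begin{proof}
Consider the following $\R^n$-valued linear functionals $\ell_k$. In generation $j=0$ take the average over $[0,T]$. In generation $j\ges1$ take the $2^j-1$ differences between averages over adjacent dyadic intervals of length $2^{-j}T$. Let $j(k)$ be the generation of $\ell_k$. Let $\kappa_k(r)$ be the average of $\kappa(l,l',r)$ as $l,l'$ run over the two intervals, with $l'=0$ in generation $0$. Translations are continuous in $L^1$, so $\kappa_k$ is continuous. By \eqref{kappa} and \eqref{kappaq},
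\[
|\ell_k(\varphi^{r,\by})|\les\kappa_k(r)(1+\|\by\|),\qquad \|\kappa_k\|_{L^q(s,s+\delta)}\les\lambda_k:=C\delta^\gamma2^{-\theta j(k)} .
\]
Put $\xi_k(\by)=\ell_k(\by-\bx)/\lambda_k$ and $\bar\kappa_k=\kappa_k/\lambda_k$. Since $2p/(p-2)\les q$, Young's inequality gives, for $\|\by-\bx\|<1$,
\[
\cA|\xi_k|^p\les C_R\big(|\xi_k|^{p-1}\bar\kappa_k+|\xi_k|^{p-2}\bar\kappa_k^2\big)\les C_1+C_1(1+\bar\kappa_k^q)|\xi_k|^p,
\]
where $C_1$ depends on $R$ but not on $k,s,\delta$. Therefore the cylindrical functions
\[
\chi_k(r,\by)=4^{-j(k)}\Big[\exp\Big(-C_1\int_s^r(1+\bar\kappa_k^q)dr'\Big)|\xi_k(\by)|^p+C_1(s+\delta-r)\Big]
\]
are nonnegative for $r\in[s,s+\delta]$, and satisfy $\cA\chi_k\les0$ if also $\|\by-\bx\|<1$. Let $\chi=\sum_k\chi_k$. Then $\chi(r,\bx)\les2C_1\delta$.

The exponential is at least $e^{-2C_1}$. Hence
\[
|\ell_k(\by-\bx)|\les a\,2^{-\nu j(k)},\qquad a:=C_R\,\delta^\gamma\chi(r,\by)^{1/p}.
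\]
The average over a dyadic interval is the mean of the averages over its halves. Summing over generations, we find that the continuous path $\by-\bx$ differs from its average on any interval of generation $j$ by at most $Ca2^{-\nu j}$ on that interval. Two points at distance at most $2^{-j}T$ lie in equal or adjacent intervals of generation $j$. Thus $\|\by-\bx\|_\nu\les Ca$.
\end{proof}

We shall use the following standard consequence of dynamic programming and the comparison theorem in finite dimensions \cite{CIL,FS}. Let $A$ be a compact metric space. Let $\bar b,\bar\sigma$ be continuous on $[s,s_1]\times\R^N\times A$ and uniformly Lipschitz in $\xi\in\R^N$. For bounded Lipschitz $\Gamma$, let $J(r,\xi)=\sup_\alpha\E\Gamma(\xi^\alpha_{s_1})$, where $\xi^\alpha$ is the diffusion with coefficients $\bar b,\bar\sigma$, started from $(r,\xi)$ and controlled by an $A$-valued process $\alpha$. Then $J$ is continuous. If $v$ is bounded and upper semicontinuous on $[s,s_1]\times\R^N$, $v(s_1,\cdot)\les\Gamma$, and
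\begin{equation}\label{HJB}
\pa_rv+\max_{\alpha\in A}\Big\{\frac12{\rm tr}\big[\bar\sigma\bar\sigma^\top(r,\xi,\alpha)\pa^2_{\xi\xi}v\big]+\pa_\xi v\,\bar b(r,\xi,\alpha)\Big\}\ges0
\end{equation}
on $(s,s_1)\times\R^N$ in the usual viscosity sense, then $v\les J$ on $(s,s_1]\times\R^N$.

\begin{lemma}\label{lem-step}
Let $s,\bx,\delta$ be as in Lemma \ref{lem-pen}, $0<\rho\les1$, and $Q=[s,s+\delta]\times\{\by:\|\by-\bx\|\les\rho\}$. Suppose $w:Q\to[0,M]$ is continuous and $\cA w\ges0$ in the viscosity sense in the interior of $Q$. Then
\[
w(s,\bx)\les\E\big[(w{\bf 1}_Q)(s+\delta,\hX^{s,\bx,s+\delta})\big]+C_RM\rho^{-p}\delta^{1+\gamma p}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: projection.} Let $\bar\chi=C_RM(2/\rho)^p\delta^{\gamma p}\chi$, with $\chi$ and $C_R$ from Lemma \ref{lem-pen}. By \eqref{penest}, $w-\bar\chi<0$ on $Q$ unless $\by$ belongs to the compact set $\cK=\{\by:\|\by-\bx\|_\nu\les\rho/2\}$.

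Divide $[0,T]$ into $N$ equal cells. For $\by\in L^1$, let $P_N\by$ be the piecewise linear path whose value at the midpoint of each cell is the average of $\by$ on that cell, extended constantly near $0$ and $T$. We identify the range of $P_N$ with $\R^N$. On $\X$, the operator $P_N$ has norm one and converges to the identity uniformly on compact sets. Hence $A_N=\{\by-P_N\by:\by\in\cK\}$ is compact, and $\eps_N:=\sup_{\alpha\in A_N}\|\alpha\|\to0$. Define
\[
v(r,\xi)=0\vee\sup\big\{(w-\bar\chi)(r,\by):\ \by\in\cK,\ P_N\by=\xi\big\}.
\]
By compactness, $v$ is bounded and upper semicontinuous, and the supremum is attained if $v>0$. Moreover,
\begin{equation}\label{below}
(w-\bar\chi)(r,\by)\les v(r,P_N\by)\qquad\hbox{on all of }Q .
\end{equation}

We claim that $v$ satisfies \eqref{HJB} with $s_1=s+\delta$, $A=A_N$, $\bar b=P_Nb^{r,\xi+\alpha}$ and $\bar\sigma=P_N\sigma^{r,\xi+\alpha}$. Let $\Psi$ be smooth and let $v-\Psi$ have a local maximum at $(r,\xi)$, with $s<r<s_1$. If $v(r,\xi)=0$, then $\Psi$ has a local minimum there and the inequality is clear. Otherwise let $\by\in\cK$ attain the supremum, and put $\psi(r',\by')=\Psi(r',P_N\by')$. By \eqref{below}, $w-\psi-\bar\chi$ has a local maximum at the interior point $(r,\by)$. Thus $\cA\psi(r,\by)\ges0$. This is the required inequality, with $\alpha=\by-P_N\by$.

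{\it Step 2: passage to the limit.} Let $\Gamma$ be a bounded Lipschitz function on $\X$ with $\Gamma\ges(w{\bf 1}_Q)(s_1,\cdot)$. Then $v(s_1,\cdot)\les\Gamma+{\rm Lip}(\Gamma)\eps_N$. Apply the comparison result at $(r,P_N\bx)$, use \eqref{below} and \eqref{penest}, and let $r\downarrow s$. We get
\begin{equation}\label{ctrl}
w(s,\bx)\les\sup_\alpha\E\Gamma(\xi^\alpha_{s_1})+{\rm Lip}(\Gamma)\eps_N+C_RM\rho^{-p}\delta^{1+\gamma p},
\end{equation}
where $\xi^\alpha$ starts from $(s,P_N\bx)$. Given $\alpha$, set
\[
\cX^r=\bx+\int_s^rb^{r',\xi^\alpha_{r'}+\alpha_{r'}}dr'+\int_s^r\sigma^{r',\xi^\alpha_{r'}+\alpha_{r'}}dW_{r'} .
\]
By Fubini's theorem $\xi^\alpha_r=P_N\cX^r$. Therefore
\[
\|\xi^\alpha_r+\alpha_r-\hX^r\|\les\|\cX^r-\hX^r\|+\eps_N+\|P_N\hX^r-\hX^r\| .
\]
Lemma \ref{lem-max} and Gronwall's inequality give, with $C$ independent of $N$ and $\alpha$,
\[
\E\|\cX^{s_1}-\hX^{s_1}\|^p\les C\eps_N^p+C\,\E\int_s^{s_1}\|P_N\hX^r-\hX^r\|^pdr\longrightarrow0 .
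\]
So the supremum in \eqref{ctrl} tends to $\E\Gamma(\hX^{s_1})$. Finally, let $\Gamma$ decrease to the bounded upper semicontinuous function $(w{\bf 1}_Q)(s_1,\cdot)$.
\end{proof}

For a ball $B$ of $\Lambda_t$, a starting point $(s,\bx)\in\Lambda_t$ and $r_0\in[s,T]$, put
\[
\tau(B,r_0)=\inf\{r\ges r_0:(r,\hX^r)\notin B\}\wedge T .
\]

\begin{proposition}\label{prop-subm}
Let $w$ be continuous on $\Lambda_t$. Suppose that, in $2B$, the functions $w$ and $h$ are bounded, $h$ is upper semicontinuous, and $\cA w+h\ges0$ in the viscosity sense. Then, with $\tau=\tau(B,r_0)$,
\[
w(r\wedge\tau,\hX^{r\wedge\tau})-w(r_0,\hX^{r_0})+\int_{r_0}^{r\wedge\tau}h(r',\hX^{r'})dr',\qquad r\in[r_0,T],
\]
is a bounded continuous submartingale.
\end{proposition}

\begin{proof}
We may assume $w\ges0$ on $2B$. For small $\rho$, let $h_\rho(r,\by)$ be the supremum of $h$ over the open ball of radius $\rho$ around $(r,\by)\in\bar B$. Let $(r,\by)\in B$, $\delta\les(\rho/2)\wedge(T-r)$ and $c=h_\rho(r,\by)$. Apply Lemma \ref{lem-step} at $(r,\by)$, with radius $\rho/2$, to the function $w(r',\cdot)+c(r'-r)+|c|\delta$. This gives, uniformly on $B$,
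\begin{equation}\label{onestep}
w(r,\by)\les\E\big[(w{\bf 1}_{2B})(r+\delta,\hX^{r,\by,r+\delta})\big]+\delta h_\rho(r,\by)+C_\rho\delta^{1+\gamma p}.
\end{equation}
Let $r_0\les a<a'\les T$, and take a uniform grid $(a_i)$ of mesh $\delta$ on $[a,a']$. Let $\tau_\delta$ be the first grid point not smaller than $\tau\wedge a'$. Use the Markov property to apply \eqref{onestep} on each event $\{\tau>a_i\}$, and sum. On $\{\tau>a\}$ we obtain
\[
w(a,\hX^a)\les\E\Big[(w{\bf 1}_{2B})(\tau_\delta,\hX^{\tau_\delta})+\sum_{a_i<\tau\wedge a'}\delta h_\rho(a_i,\hX^{a_i})\Bigm|\mathcal F_a\Big]+C_\rho T\delta^{\gamma p}.
\]
As $\delta\to0$, path continuity shows that the first term tends to $w(\tau\wedge a',\hX^{\tau\wedge a'})$, and that the upper limit of the sum is at most $\int_a^{\tau\wedge a'}h_{2\rho}(r,\hX^r)dr$. All terms are bounded, so Fatou's lemma applies. Since $h_{2\rho}\downarrow h$ as $\rho\downarrow0$, the result follows.
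\end{proof}

\section{The Path Dependent Feynman--Kac Formula for Systems}\label{sect-FK}

Let $\HH$ be a separable real Hilbert space. Elements of $\HH^d$ are viewed as linear maps from $\R^d$ to $\HH$. Let $\cC(\HH)$ consist of the finite sums $\sum_i\psi_ic_i$ with $\psi_i\in\cC$ and $c_i\in\HH$. We consider
\begin{equation}\label{sys}
\cA u+F(s,\bx,\Ds u)=0\qquad\hbox{on }\Lambda_t .
\end{equation}
Any dependence on the values of the unknown is absorbed into the variables $(s,\bx)$.

\begin{assumption}\label{ass-Q}
The map $F:\Lambda_t\times\HH^d\to\HH$ is continuous. Each point of $\Lambda_t$ has a neighborhood on which $|F(\cdot,z)|\les C(1+|z|^2)$ for some $C$ and all $z$.
\end{assumption}

Let $G(s,\bx,e,\zeta)\in(-\infty,\infty]$ be the upper semicontinuous envelope, on $\Lambda_t\times\HH\times\HH^d$, of
\[
\sup_{z\in\HH^d}\big\{2e\cdot F(s,\bx,z)-|z-\zeta|^2\big\}.
\]

\begin{definition}\label{def-visc}
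Let $L\ges0$. A continuous $u:\Lambda_t\to\HH$ is an {\it $L$-viscosity solution} of \eqref{sys} if, for every $\phi\in\cC(\HH)$, the function $e=u-\phi$ satisfies
\begin{equation}\label{visc}
\cA|e|^2+2e\cdot\cA\phi+G(s,\bx,e,\Ds\phi)+L^2|e|^2\ges0
\end{equation}
in $\Lambda_t$, in the sense of Definition \ref{def-sub}. A {\it viscosity solution} is a $0$-viscosity solution.
\end{definition}

The notion turns out not to depend on $L$. The parameter is convenient in Section \ref{sect-scalar}.

\begin{lemma}\label{lem-G}
Under Assumption \ref{ass-Q}, the following hold.
\begin{enumerate}[\rm(i)]
\item $G(s,\bx,e,\zeta)\ges2e\cdot F(s,\bx,\zeta)$.
\item If $|F(\cdot,z)|\les C(1+|z|^2)$ near $(s,\bx)$ and $4C|e|<1$, then $G(s,\bx,e,\zeta)\les\frac12+|\zeta|^2$.
\item For fixed $(s,\bx,\zeta)$, $G(s,\bx,e,\zeta)=2e\cdot F(s,\bx,\zeta)+o(|e|)$ as $e\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
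For (i) take $z=\zeta$. For (ii) use $\frac12|z|^2\les|z-\zeta|^2+|\zeta|^2$. For (iii), let $\eta>0$. By continuity and quadratic growth, there is $C_\eta$ such that
\[
|F(s',\bx',z)-F(s,\bx,\zeta)|\les\eta+C_\eta|z-\zeta'|^2
\]
for all $z$ and all $(s',\bx',\zeta')$ near $(s,\bx,\zeta)$. Hence $G(s,\bx,e,\zeta)\les2e\cdot F(s,\bx,\zeta)+2\eta|e|$ when $2C_\eta|e|<1$.
\end{proof}

We say that a continuous $u$ has the {\it Feynman--Kac property} if, for each $(s,\bx)\in\Lambda_t$, there is a progressively measurable $\HH^d$-valued process $Z$, with $\int_s^T|Z_r|^2dr<\infty$ a.s., such that
\begin{equation}\label{FK}
du(r,\hX^r)=-F(r,\hX^r,Z_r)dr+Z_rdW_r,\qquad r\in[s,T].
\end{equation}

\subsection{From the backward equation to the PPDE}

\begin{theorem}\label{thm-to}
Under Assumptions \ref{ass-F} and \ref{ass-Q}, every continuous function with the Feynman--Kac property is a viscosity solution of \eqref{sys}.
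\end{theorem}

\begin{proof}
Let $|e|^2-\psi-\chi$ have a local maximum at $(s,\bx)$, and suppose that $\cA\psi+2e\cdot\cA\phi+G(\cdot,e,\Ds\phi)$ is negative there. By upper semicontinuity it is at most $-\eta<0$ on a small ball. Let $\tau>s$ be the first time at which $(r,\hX^r)$ leaves this ball or $\int_s^r|Z|^2dr'$ reaches $1$. By \eqref{FK} and \eqref{Ito}, the drift of $(|e|^2-\psi)(r,\hX^r)$ on $[s,\tau]$ is
\[
|Z-\Ds\phi|^2-2e\cdot F(\cdot,Z)-2e\cdot\cA\phi-\cA\psi\ges\eta .
\]
Together with \eqref{super}, this gives $\E(|e|^2-\psi-\chi)(\tau,\hX^\tau)>(|e|^2-\psi-\chi)(s,\bx)$, a contradiction.
\end{proof}

\subsection{From the PPDE to the backward equation}

\begin{theorem}\label{thm-from}
Under Assumptions \ref{ass-F} and \ref{ass-Q}, every $L$-viscosity solution $u$ of \eqref{sys} has the Feynman--Kac property.
\end{theorem}

\begin{proof}
Fix $(s,\bx)$ and let $Y_r=u(r,\hX^r)$. Let $(\bv_i)$ be an orthonormal basis of $\HH$. Since $\Lambda_t$ is separable, it is covered by countably many balls $B$ for which there are $C_B\ges1$ and $c_B\in\HH$ with
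\[
|F(\cdot,z)|\les C_B(1+|z|^2),\qquad |u-c_B|\les\eps_B:=\frac1{10C_B}\qquad\hbox{on }2B .
\]
Below, $r_0$ ranges over $\{s\}\cup(\mathbb Q\cap(s,T))$.

\smallskip
{\it Step 1: $Y$ is a semimartingale.} Fix $B$ and $r_0$, and consider increments on the interval $[r_0,\tau(B,r_0)]$. For $a\in\HH$ with $|a|\les1$, use the constant function $\phi=c_B+\eps_Ba$ in \eqref{visc}. Then $|e|\les2\eps_B$ on $2B$. Lemma \ref{lem-G}(ii) gives $\cA|e|^2+C'\ges0$ there, with $C'=\frac12+4L^2\eps_B^2$. By Proposition \ref{prop-subm},
\[
N^a_r=|Y_r-c_B-\eps_Ba|^2+C'r
\]
is a bounded continuous submartingale on the interval. Let $A^a$ be the increasing process in its Doob--Meyer decomposition. It is continuous and square integrable.

We have $dN^0-dN^a=2\eps_B\,d(a\cdot Y)$. So $a\cdot Y$ is a semimartingale, and its finite variation part $A(a)$ satisfies
\[
2\eps_B\,dA(a)=dA^0-dA^a\les dA^0 .
\]
The map $a\mapsto A(a)$ is linear. Taking the supremum over finite rational combinations of the $\bv_i$ in the unit ball, we get, almost surely and for all $r\les r'$,
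\[
2\eps_B\Big(\sum_i|A(\bv_i)_{r'}-A(\bv_i)_r|^2\Big)^{1/2}\les A^0_{r'}-A^0_r .
\]
Thus $\sum_iA(\bv_i)\bv_i$ is a continuous $\HH$-valued process with square integrable total variation. Subtracting it from $Y$ leaves a square integrable $\HH$-valued martingale. By the martingale representation theorem, applied to each coordinate, this martingale has the form $\int ZdW$.

By uniqueness of the semimartingale decomposition, the processes $Z$ obtained from different pairs $(B,r_0)$ agree a.e.\ on the overlaps of their intervals. They define one progressively measurable process $Z$. For each continuous path, finitely many of the intervals cover $[s,T]$. Consequently $\int_s^T|Z_r|^2dr<\infty$ a.s., and
\[
Y_r=A_r+\int_s^rZdW,\qquad r\in[s,T],
\]
with $A$ continuous and of finite variation. Lemma \ref{lem-range}, applied to each coordinate, gives $Z\Pi=Z$.

\smallskip
{\it Step 2: an inequality between measures.} Let $\mathcal D$ be the countable family of functions
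\[
\phi(\by)=c+\sum_{i\les N}\bv_i\int_0^T\mu_i(l)\cdot\by_l\,dl,\qquad N\ges0,
\]
where $c$ and the $\mu_i$ run through countable dense subsets of $\HH$ and $C([0,T];\R^n)$. For $\phi\in\mathcal D$ and $B$ in our cover, let $O_{B,\phi}=B\cap\{4C_B|u-\phi|<1\}$. This set is open, and the terms of \eqref{visc} other than $\cA|e|^2$ are bounded on it by Lemma \ref{lem-G}. Cover it by countably many balls whose doubles it contains, and apply Proposition \ref{prop-subm} to each of them and each $r_0$.

The finite variation part of a continuous submartingale is nondecreasing. We compute it by It\^o's formula, writing $e_r=Y_r-\phi(\hX^r)$ and $\zeta_r=\Ds\phi(r,\hX^r)$. The terms containing $\cA\phi$ cancel. Almost surely, for all $B$ and $\phi$,
\begin{equation}\label{measure}
2e_r\cdot dA_r+\big[|Z_r-\zeta_r|^2+G(r,\hX^r,e_r,\zeta_r)+L^2|e_r|^2\big]dr\ges0
\end{equation}
as a measure on the open set $\{r\in(s,T):(r,\hX^r)\in O_{B,\phi}\}$.

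\smallskip
{\it Step 3: identification of $A$.} Fix such a sample point. Write $dA_r=a_rdr+{\bf n}_r\lambda(dr)$, where $\lambda\ges0$ is singular and $|{\bf n}_r|=1$. For each $r$, the pairs $(e_r,\zeta_r)$ obtained from $\phi\in\mathcal D$ are dense in $\HH\times\{\zeta\in\HH^d:\zeta\Pi_r=\zeta\}$.

The singular part of \eqref{measure} shows that, for $\lambda$-a.e.\ $r$, we have $e\cdot{\bf n}_r\ges0$ for all small $e$. Hence $\lambda=0$. Now take the absolutely continuous part, and use density and the upper semicontinuity of $G$. For a.e.\ $r$,
\[
2e\cdot a_r+|Z_r-\zeta|^2+G(r,\hX^r,e,\zeta)+L^2|e|^2\ges0
\]
for all small $e$ and all $\zeta$ with $\zeta\Pi_r=\zeta$. By Step 1 we may take $\zeta=Z_r$. Lemma \ref{lem-G}(iii) then gives
\[
2e\cdot\big[a_r+F(r,\hX^r,Z_r)\big]+o(|e|)\ges0\qquad\hbox{as }e\to0 .
\]
Therefore $a_r=-F(r,\hX^r,Z_r)$, which is \eqref{FK}.
\end{proof}

\subsection{Well-posedness of the PPDE system}

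A continuous $U:\T^2_+\times\X\to\R^m$ is called an {\it ($L$-)viscosity solution} of \eqref{PPDE} if $U(t,T,\cdot)=g(t,\cdot)$ for all $t$ and, for each $t<T$, $U(t,\cdot)$ is an ($L$-)viscosity solution of \eqref{sys} with
\[
\HH=\R^m,\qquad F(s,\bx,z)=f\big(t,s,\bx,U(s,s,\bx),z\big).
\]
We can now state the main result.

\begin{theorem}\label{thm-main}
Let Assumptions \ref{ass-F} and \ref{ass-B} hold, with $m\ges1$ arbitrary. The Feynman--Kac function $U$ is a viscosity solution of \eqref{PPDE}. For every $L\ges0$, it is the only $L$-viscosity solution of polynomial growth. The solution of \eqref{FBSVIE} is given by $Y_t=U(t,t,\hX^t)$.
\end{theorem}

\begin{proof}
For any continuous $U$, the above $F$ satisfies Assumption \ref{ass-Q}. By Theorems \ref{thm-to} and \ref{thm-from}, a continuous function is an $L$-viscosity solution of \eqref{PPDE} if and only if it satisfies \eqref{rep} for all $(t,s,\bx)$. Apply Proposition \ref{prop-U}.
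\end{proof}

\begin{remark}\label{rem-cons}
The definition is consistent with classical solutions. Suppose that $b,\sigma$ also satisfy \cite[Assumption 2.1]{WYZ} and are continuous up to the diagonal. Let $U$ be continuous, with terminal value $g$ and with each $U(t,\cdot)$ in the class $C^{1,2}_+$ of \cite{WYZ}. Then \eqref{Ito} holds for $U(t,\cdot)$ by the functional It\^o formula of \cite{VZ}. So \eqref{rep} says exactly that the left side of \eqref{PPDE} vanishes along $\hX$ for a.e.\ $r$. By right continuity, $U$ is a viscosity solution if and only if it is a classical one.
\end{remark}

On $\R^n$ no penalties are needed.

\begin{corollary}\label{cor-finite}
In \eqref{PDE}, let $b(s,x),\sigma(s,x)$ be continuous and uniformly Lipschitz in $x$. Let $f$ be continuous, with at most quadratic growth in $z$ locally uniformly in $(s,x,y)$. Read Definition \ref{def-visc} on $[0,T]\times\R^n$, with $C^{1,2}$ test functions and $\chi=0$.
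\begin{enumerate}[\rm(i)]
\item A continuous $u$ is a viscosity solution if and only if \eqref{FK} holds along the diffusion with coefficients $b,\sigma$, for every starting point.
\item For $m=1$, this notion coincides with the usual one of \cite{CIL}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In Lemma \ref{lem-pen} use the single functional $\ell(y)=y$ and a constant $\kappa$. The resulting penalty is smooth and can be included in $\psi$. In Lemma \ref{lem-step} take $P_N$ to be the identity. In Lemma \ref{lem-range}, let $\Pi$ project onto the row space of $\sigma$. The remaining proofs are unchanged, with $\mathcal D$ the affine maps with rational coefficients.

(ii) Let $u$ satisfy \eqref{visc} with $L=0$, and let $u-\phi$ have a local maximum equal to $0$. For $\eps>0$, $|u-\phi+\eps|^2$ has a local maximum at the same point. So $2\eps\cA\phi+G(\cdot,\eps,\Ds\phi)\ges0$ there. Lemma \ref{lem-G}(iii) gives $\cA\phi+F(\cdot,\Ds\phi)\ges0$. Minima are treated in the same way.

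Conversely, let $u$ be a solution in the usual sense, and let $|e|^2-\psi$ have a local maximum equal to $0$. If $e=0$ at that point, then $\psi$ has a local minimum and $\cA\psi\ges0$. If $e>0$, then $\phi+\sqrt\psi$ touches $u$ from above. Multiplied by $2e$, the subsolution inequality reads
\[
\cA\psi+2e\cA\phi+2eF(\cdot,z)-|z-\Ds\phi|^2\ges0,\qquad z=\Ds\phi+\frac{\Ds\psi}{2e}.
\]
If $e<0$, use $\phi-\sqrt\psi$ and the supersolution inequality.
\end{proof}

\begin{remark}\label{rem-sharp}
(i) {\it On $\X$, uniqueness fails without penalties.} Take $n=d=m=1$, $b=f=g=0$ and $\sigma=1$, so that the Feynman--Kac function is $0$. Let $J_k\subset(0,T)$ be disjoint nondegenerate closed intervals converging to $T$, and put
\[
u(s,\bx)=(T-s)\sum_{k\ges1}2^{-k}\tanh\Big(\max_{J_{2k}}\bx-\max_{J_{2k+1}}\bx\Big).
\]
Fix $(s,\bx)$ with $s<T$, smooth $\phi,\psi$, and $k$ with $J_{2k}\cup J_{2k+1}\subset(s,T)$. For small $\eps$, choose a continuous bump $\eta\ges0$ of height one, supported in the part of $J_{2k}$ where $\bx>\max_{J_{2k}}\bx-\eps^2$. We can choose its support so that $|\langle\pa_\bx\phi,\eta\rangle|+|\langle\pa_\bx\psi,\eta\rangle|\les\eps$. Adding $\eps\eta$ to $\bx$ raises $u$ by at least $c\eps$, with $c>0$ fixed, and changes $\phi,\psi$ by $o(\eps)$. A bump in $J_{2k+1}$ lowers $u$ in the same way. Hence $|u-\phi|^2-\psi$ can have a local maximum only where $u=\phi$. There $\psi$ has a local minimum and $\cA\psi\ges0$. So the nonzero bounded Lipschitz function $u$ passes every test with $\chi=0$.

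(ii) {\it The exponent $2$ in Assumption \ref{ass-Q} cannot be raised for this definition.} If $m=d=1$ and $F(z)=z|z|^{1+\eps}$, then $G\equiv\infty$, and every continuous function satisfies \eqref{visc}.
\end{remark}

\section{The Scalar PPDE without Monotonicity}\label{sect-scalar}

Let $m=1$. We recall the notion of \cite[Definition 4.3]{WYZ}, adding the words ``in mean'' to distinguish it from ours. For continuous $U$ and $\phi\in\cC$, put
\[
\cL_U\phi(t,s,\bx)=\cA\phi(s,\bx)+f\big(t,s,\bx,U(s,s,\bx),\Ds\phi(s,\bx)\big).
\]
Let $M^\vartheta$ be the stochastic exponential of $\int_s^\cdot\vartheta\cdot dW$. In the following definition, processes and stopping times are adapted to the increments of $W$ after time $s$.

We say that $\phi$ {\it touches $U$ from above in mean} at $(t,s,\bx)$, $s<T$, if $\phi(s,\bx)=U(t,s,\bx)$ and there is a stopping time $\tau_0>s$ such that
\[
\E\big[M^\vartheta_\tau\big(\phi-U(t,\cdot)\big)(\tau,\hX^{s,\bx,\tau})\big]\ges0\qquad\hbox{for all }|\vartheta|\les L\hbox{ and }s\les\tau\les\tau_0 .
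\]
The function $U$ is an {\it $L$-subsolution in mean} if $\cL_U\phi(t,s,\bx)\ges0$ in all such cases. Supersolutions are defined symmetrically, and a solution is both. In \cite{WYZ}, $\phi$ ranges over $C^{1,2}_+$. A cylindrical function belongs to that class after a cutoff, and $\tau_0$ can always be decreased. So the sub- and supersolutions of \cite{WYZ} are among those just defined.

\begin{lemma}\label{lem-mean}
Let $U$ be a continuous $L$-subsolution in mean, $\phi\in\cC$, and $e=U(t,\cdot)-\phi$. Then
\[
\cA(e^+)^2+2e^+\cL_U\phi(t,\cdot)+L^2(e^+)^2\ges0
\]
in the viscosity sense in $\Lambda_t$.
\end{lemma}

\begin{proof}
Put $w=(e^+)^2$, and let $w-\psi-\chi$ have a local maximum at $(s,\bx)$. Let $\tau_0\les s+\delta$ be the exit time from the ball of radius $\delta$ around this point. Below, $o(1)$ tends to $0$ with $\delta$, uniformly in $\tau\les\tau_0$ and $|\vartheta|\les L$. By \eqref{super} and \eqref{Ito},
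\begin{equation}\label{wtau}
\E w(\tau,\hX^\tau)\les w(s,\bx)+\big[\cA\psi(s,\bx)+o(1)\big]\E[\tau-s].
\end{equation}
If $e_0:=e(s,\bx)\les0$, this gives $\cA\psi(s,\bx)\ges0$, as required.

Let $e_0>0$, and write $M=M^\vartheta$. For $I=\E\int_s^\tau|M_r-1|^2dr$ we have
\[
I\les\delta\,\E|M_\tau-1|^2\les\delta L^2\,\E\int_s^\tau M_r^2dr\les2\delta L^2\big(I+\E[\tau-s]\big).
\]
So $I=o(1)\E[\tau-s]$. It follows that
\[
\E M_\tau^2\les1+\big[L^2+o(1)\big]\E[\tau-s],\qquad
\E[M_\tau(\tau-s)]=\E\int_s^\tau M_rdr=[1+o(1)]\E[\tau-s].
\]
Since $Me\les w/(2e_0)+e_0M^2/2$, we deduce from \eqref{wtau} that
\[
\E\big[M_\tau e(\tau,\hX^\tau)\big]\les e_0+[c_0+o(1)]\,\E[M_\tau(\tau-s)],\qquad c_0:=\frac{\cA\psi(s,\bx)+L^2e_0^2}{2e_0}.
\]
Thus, for every $c>c_0$, the function $\phi(r,\cdot)+e_0+c(r-s)$ touches $U$ from above in mean at $(t,s,\bx)$. Hence $\cL_U\phi(t,s,\bx)+c_0\ges0$. Multiply by $2e_0$.
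\end{proof}

\begin{theorem}\label{thm-scalar}
Let $m=1$, and let Assumptions \ref{ass-F} and \ref{ass-B} hold.
\begin{enumerate}[\rm(i)]
\item The Feynman--Kac function $U$ is an $L_0$-solution in mean. For any $L$, every continuous $L$-solution in mean with polynomial growth and terminal value $g$ equals $U$.
\item Suppose in addition that $f$ is nondecreasing in $y$. Let $U_1$ and $U_2$ be a continuous $L$-subsolution and $L$-supersolution in mean, with polynomial growth. If $U_1(\cdot,T,\cdot)\les g\les U_2(\cdot,T,\cdot)$, then $U_1\les U\les U_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Existence follows as in \cite[Theorem 4.5]{WYZ}. By \eqref{rep} and \eqref{Ito}, there is $|\vartheta|\les L_0$ with
\[
d\big(\phi-U(t,\cdot)\big)(r,\hX^r)=\cL_U\phi\,dr+(\Ds\phi-Z^t)(dW_r-\vartheta_rdr).
\]
If $\phi$ touches from above in mean, then $\E\int_s^\tau M^\vartheta_r\cL_U\phi\,dr\ges0$ for all small $\tau$. So $\cL_U\phi(t,s,\bx)\ges0$ by continuity. In the setting of Remark \ref{rem-cons}, this applies to all $\phi\in C^{1,2}_+$. The supersolution property is symmetric.

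For uniqueness, we check that an $L$-solution in mean satisfies \eqref{visc}. At a maximum point of $|e|^2-\psi-\chi$ with $e\ges0$, the function $(e^+)^2-\psi-\chi$ also has a local maximum. Lemmas \ref{lem-mean} and \ref{lem-G}(i) then give the required inequality. If $e<0$, use the analogue of Lemma \ref{lem-mean} for supersolutions. Now apply Theorem \ref{thm-main}.

(ii) By symmetry it suffices to show that $\Delta:=((U_1-U)^+)^2$ vanishes. Monotonicity gives $\cL_{U_1}\phi\les|\cL_U\phi|+L_0\Delta(s,s,\bx)^{1/2}$. By Lemma \ref{lem-mean}, the function $w=((U_1(t,\cdot)-\phi)^+)^2$ satisfies $\cA w+h\ges0$, where
\[
h=(L^2+2)w+|\cL_U\phi|^2+L_0^2\Delta(s,s,\bx).
\]
Take $\phi(r,\by)=c+ar+\ell(\by)$, with $\ell(\by)=\int_0^T\mu\cdot\by\,dl$. Apply Proposition \ref{prop-subm} to larger and larger balls. By polynomial growth and \eqref{Xest}, $w(r,\hX^r)+\int_s^rh\,dr'$ is a submartingale. By the Markov property, this remains true after a deterministic time $r_0$ when $c,a,\ell$ are $\mathcal F_{r_0}$-measurable, $c$ is square integrable and $(a,\ell)$ takes finitely many values.

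Fix $(t,s,\bx)$. Let $(a_r,\ell_r)$ be an adapted process which is constant between the points of a deterministic partition and takes finitely many values. Define
\[
\bar Y_r=U(t,s,\bx)+\int_s^r\bar a\,dr'+\int_s^r\bar ZdW,\qquad \bar a_r=a_r+\ell_r(b^{r,\hX^r}),\quad \bar Z_r=\ell_r(\sigma^{r,\hX^r}).
\]
On each interval of the partition, $\bar Y_r=\phi(r,\hX^r)$ for some $\phi$ of the above kind. Chain the submartingale inequalities, and apply Gronwall's inequality to $r\mapsto\E[((U_1(t,r,\hX^r)-\bar Y_r)^+)^2]$. With $f_r(z)=f(t,r,\hX^r,U(r,r,\hX^r),z)$, we get
\begin{equation}\label{Euler}
\Delta(t,s,\bx)\les C\,\E\Big[|g(t,\hX^T)-\bar Y_T|^2+\int_s^T\big(|\bar a_r+f_r(\bar Z_r)|^2+\Delta(r,r,\hX^r)\big)dr\Big].
\end{equation}
Here $C$ depends only on $L,L_0,T$.

The processes $\bar Z$ form a dense subspace of $\{\zeta\in L^2(dr\otimes d\mathbb P):\zeta\hbox{ progressive},\ \zeta\Pi=\zeta\}$. Indeed, if such a $\zeta$ is orthogonal to all of them, then $\zeta_r\cdot\ell(\sigma^{r,\hX^r})=0$ a.e.\ for each $\ell$, so that $\zeta\Pi=0$. By Lemma \ref{lem-range} we can choose $(\ell_r)$ with $\bar Z$ close to $Z^t$ in $L^2$. We then choose $(a_r)$ with $\bar a$ close to $-f_\cdot(Z^t)$. In the limit, \eqref{rep} and \eqref{Euler} give
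\[
\Delta(t,s,\bx)\les C\,\E\int_s^T\Delta(r,r,\hX^r)dr .
\]
For large $k'$, let $D(s)=\sup_{r\ges s,\,\bx}\Delta(r,r,\bx)/(1+\|\bx\|^{k'})<\infty$. By \eqref{Xest}, $D(s)\les C\int_s^TD(r)dr$. Hence $D=0$, and then $\Delta=0$.
\end{proof}

\section{Coupled FBSVIEs and Equations with a Diagonal Gradient}\label{sect-ext}

\subsection{Coupled FBSVIEs}

Let the forward coefficients in \eqref{FBSVIE} be $b(t,r,X_\cdot,Y_r)$ and $\sigma(t,r,X_\cdot,Y_r)$. Suppose they satisfy Assumption \ref{ass-F} with $(\bx,y)$ in place of $\bx$. If $U$ is continuous and uniformly Lipschitz in $\bx$, then the coefficients
\begin{equation}\label{frozen}
\varphi\big(l,r,\bx,U(r,r,\bx)\big),\qquad\varphi=b,\sigma,
\end{equation}
satisfy Assumption \ref{ass-F}. We call such a $U$ a {\it Lipschitz viscosity solution of the coupled PPDE} if it is a viscosity solution of \eqref{PPDE} with the coefficients \eqref{frozen}.

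\begin{theorem}\label{thm-coupled}
Let Assumption \ref{ass-B} hold, with $f,g$ uniformly Lipschitz in $\bx$. The coupled PPDE has at most one Lipschitz viscosity solution $U$. If $U$ exists, then for each initial time $s$ and path $\bx$ the coupled FBSVIE has a unique solution with $\sup_t\E|Y_t|^p<\infty$, and $Y_t=U(t,t,\hX^t)$.
\end{theorem}

\begin{proof}
Given $U$, solve \eqref{lift} with the coefficients \eqref{frozen}. By Theorem \ref{thm-from}, $X=\hX^T$ and $Y_t=U(t,t,\hX^t)$ give a solution.

For uniqueness we adapt the decoupling field argument of \cite{MWZZ}. Take any solution. Let $\hX$ be its lift, and let $\tY^t$ solve the BSDE with terminal value $g(t,X)$ and generator $f(t,r,X,Y_r,z)$, so that $\tY^t_t=Y_t$. Suppose that $\tY^t_{s_1}=U(t,s_1,\hX^{s_1})$ for all $t\les s_1$. This is true for $s_1=T$. Let $s_0\ges s$ satisfy $0\les s_1-s_0\les\delta\les1$. Let $\cX$ solve \eqref{lift} with the coefficients \eqref{frozen}, starting from $(s_0,\hX^{s_0})$. Put $\cY^t_r=U(t,r,\cX^r)$ and $a=\sup_{s_0\les r\les s_1}\E|Y_r-\cY^r_r|^p$. Lemma \ref{lem-max} and Gronwall's inequality give
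\[
\E\sup_{s_0\les r\les s_1}\|\hX^r-\cX^r\|^p\les C\delta a .
\]
Both $\tY^t$ and $\cY^t$ solve BSDEs on $[s_0\vee t,s_1]$, and $U(t,s_1,\cdot)$ is Lipschitz. The stability estimate for BSDEs yields $\E|\tY^t_r-\cY^t_r|^p\les C\delta a$ there. Taking $t=r$ shows that $a=0$ if $C\delta<1$. Hence $\tY^t_{s_0}=U(t,s_0,\hX^{s_0})$ for $t\les s_0$.

As $\delta$ does not depend on $s_1$, this identity holds on all of $[s,T]$. So $\hX$ solves \eqref{lift} with the coefficients \eqref{frozen}, and the solution is unique. The identity $U(t,s,\bx)=\tY^t_s$ shows that $U$ is unique as well.
\end{proof}

\subsection{Quadratic systems and the diagonal gradient}

Theorem \ref{thm-from} also gives uniqueness for quadratic systems, without a structural condition. We combine it with the small BMO norm argument of Tevzadze \cite{Tev}; compare Xing--\v{Z}itkovi\'c \cite{XZ}. Say that $b,\sigma$ are {\it bounded in $\bx$} if the first inequality of \eqref{kappa} holds without the factor $1+\|\bx\|$.

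\begin{proposition}\label{prop-quad}
Let $b,\sigma$ be bounded in $\bx$. Let $F:\Lambda_0\times\HH\times\HH^d\to\HH$ be continuous, with $F(\cdot,0,0)$ bounded. Assume that for $|y|,|y'|\les R$ and $N=1+|z|+|z'|$,
\begin{equation}\label{locLip}
|F(\cdot,y,z)-F(\cdot,y',z')|\les C_R\big(N^2|y-y'|+N|z-z'|\big).
\end{equation}
Then $\cA u+F(s,\bx,u,\Ds u)=0$ has at most one bounded uniformly continuous viscosity solution with a given terminal value.
\end{proposition}

\begin{proof}
Let two such solutions $u,u'$ agree at time $s_1$. Fix $(s,\bx)$ with $0\les s_1-s\les\delta$. Let $(Y,Z)$ and $(Y',Z')$ be the processes given by Theorem \ref{thm-from}. Along both solutions, $|F|\les C_0(1+|z|^2)$. Take $\eps\les1\wedge\frac1{4C_0}$ and $\delta\les\eps^2$.

For a stopping time $\tau\in[s,s_1]$, let $\tau'=\inf\{r\ges\tau:|Y_r-Y_\tau|=\eps\}\wedge s_1$. On $[\tau,\tau']$ the drift of $|Y-Y_\tau|^2$ is at least $\frac12|Z|^2-\frac12$. Hence $\E[\int_\tau^{\tau'}|Z|^2dr\,|\,\mathcal F_\tau]\les3\eps^2$. By Lemma \ref{lem-max},
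\[
\E\Big[\sup_{\tau\les r\les s_1}\|\hX^r-\hX^\tau\|^p\Bigm|\mathcal F_\tau\Big]\les C\delta .
\]
Since $u$ is uniformly continuous, $\mathbb P(\tau'<s_1\,|\,\mathcal F_\tau)\les\frac12$ once $\delta$ is small, independently of $s_1,s,\bx,\tau$. Iterating, we find $\E[\int_\tau^{s_1}|Z|^2dr\,|\,\mathcal F_\tau]\les6\eps^2$. The same holds for $Z'$.

Let $a$ be the essential supremum of $|Y-Y'|$ on $[s,s_1]$. Let $c^2$ be that of $\E[\int_\tau^{s_1}|Z-Z'|^2dr\,|\,\mathcal F_\tau]$ over all $\tau$. Both are finite. It\^o's formula for $|Y-Y'|^2$, \eqref{locLip} and the Cauchy--Schwarz inequality give $a^2+c^2\les C\eps\,a(a+c)$, with $C$ independent of $\eps$. For small $\eps$ this forces $a=0$. So $u=u'$ on $[s_1-\delta,s_1]$, and we conclude by backward induction from $s_1=T$.
\end{proof}

Consider now, for $(t,s)\in[0,T]^2$, the equation
\begin{equation}\label{eqHJB}
\left\{\begin{aligned}
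&\cA U(t,s,\bx)+\Ds U(t,s,\bx)\,\beta(s,\bx,\Theta)+f_0(t,s,\bx,\Theta)=0,\\
&\Theta=\big(U(s,s,\bx),\Ds U(s,s,\bx)\big),\qquad U(t,T,\bx)=g(t,\bx),
\end{aligned}\right.
\end{equation}
where $\beta$ takes values in $\R^d$. Equilibrium HJB equations have this form when the control acts on the drift through $\sigma$; see \cite{WY,HP}. Assume that $\beta,f_0,\pa_tf_0$ are continuous, uniformly Lipschitz in $\Theta$ and bounded at $\Theta=0$. Let $\HH=H^1(0,T;\R^m)$, and assume that $\bx\mapsto g(\cdot,\bx)$ is bounded and continuous into $\HH$.

Then \eqref{eqHJB} is a system for the $\HH$-valued function $u(s,\bx)=U(\cdot,s,\bx)$, with generator
\[
F(s,\bx,y,z)(t)=z(t)\,\beta\big(s,\bx,y(s),z(s)\big)+f_0\big(t,s,\bx,y(s),z(s)\big).
\]
We call $U$ a viscosity solution of \eqref{eqHJB} if $u$ is a viscosity solution of this system with terminal value $g$. Continuity and growth of $U$ refer to the norm of $\HH$.

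\begin{theorem}\label{thm-diag}
Under these assumptions, the following hold.
\begin{enumerate}[\rm(i)]
\item A continuous $U$ is a viscosity solution of \eqref{eqHJB} if and only if, for each $(s,\bx)$, there is a progressively measurable $\HH^d$-valued process $r\mapsto Z^\cdot_r$, a.s.\ square integrable, such that $Y^t_r=U(t,r,\hX^r)$ satisfies
\[
dY^t_r=-\big[Z^t_r\,\beta(r,\hX^r,Y^r_r,Z^r_r)+f_0(t,r,\hX^r,Y^r_r,Z^r_r)\big]dr+Z^t_rdW_r,\qquad Y^t_T=g(t,\hX^T).
\]
\item If $b,\sigma$ are bounded in $\bx$, there is at most one bounded uniformly continuous viscosity solution.
\item If $\beta$ does not depend on $\Theta$, there is exactly one viscosity solution of polynomial growth.
\end{enumerate}
\end{theorem}

\begin{proof}
The evaluation $(s,y)\mapsto y(s)$ is continuous on $[0,T]\times\HH$, and $|y(s)|\les C|y|_\HH$. Hence $F$ is continuous, $F(\cdot,0,0)$ is bounded, and \eqref{locLip} holds. Part (i) follows from Theorems \ref{thm-to} and \ref{thm-from}, and part (ii) from Proposition \ref{prop-quad}.

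In (iii), $F$ is Lipschitz in $(y,z)$. The $\HH$-valued BSDE with generator $F$ is therefore uniquely solvable and stable with respect to its data \cite{FT}. As in Proposition \ref{prop-U}, its initial value is the only continuous function of polynomial growth with terminal value $g$ and the Feynman--Kac property. Now apply (i).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BPS} V.~Bally, E.~Pardoux and L.~Stoica, {\it Backward stochastic differential equations associated to a symmetric Markov process}, Potential Anal. 22 (2005), 17--60.

\bibitem{BR} A.~Barrasso and F.~Russo, {\it G\^ateaux type path-dependent PDEs and BSDEs with Gaussian forward processes}, Stoch. Dyn. 22 (2022).

\bibitem{BJP} O.~Bonesini, A.~Jacquier and A.~Pannier, {\it Rough volatility, path-dependent PDEs and weak rates of convergence}, arXiv:2304.03042.

\bibitem{BQR} R.~Buckdahn, M.~Quincampoix and A.~R\u{a}\c{s}canu, {\it Viability property for a backward stochastic differential equation and applications to partial differential equations}, Probab. Theory Related Fields 116 (2000), 485--504.

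\bibitem{CGRR} A.~Cosso, F.~Gozzi, M.~Rosestolato and F.~Russo, {\it Path-dependent Hamilton--Jacobi--Bellman equation: Uniqueness of Crandall--Lions viscosity solutions}, arXiv:2107.05959.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Dar} R.~W.~R.~Darling, {\it Martingales in manifolds: definition, examples and behaviour under maps}, Lecture Notes in Math. 921, Springer, 1982, 217--236.

\bibitem{EKTZ} I.~Ekren, C.~Keller, N.~Touzi and J.~Zhang, {\it On viscosity solutions of path dependent PDEs}, Ann. Probab. 42 (2014), 204--236.

\bibitem{FGS} G.~Fabbri, F.~Gozzi and A.~\'Swiech, {\it Stochastic Optimal Control in Infinite Dimension}, Springer, 2017.

\bibitem{FS} W.~H.~Fleming and H.~M.~Soner, {\it Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

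\bibitem{FT} M.~Fuhrman and G.~Tessitore, {\it Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control}, Ann. Probab. 30 (2002), 1397--1465.

\bibitem{GP} I.~Gasteratos and A.~Pannier, {\it Kolmogorov equations for stochastic Volterra processes with singular kernels}, arXiv:2509.21608.

\bibitem{HM} S.~Hamad\`ene and M.-A.~Morlais, {\it Viscosity solutions for second order integro-differential equations without monotonicity conditions: the probabilistic approach}, arXiv:1411.2266.

\bibitem{Ham} Y.~Hamaguchi, {\it Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems}, arXiv:2004.14346.

\bibitem{HP} C.~Hern\'andez and D.~Possama\"i, {\it A unified approach to well-posedness of type-I backward stochastic Volterra integral equations}, arXiv:2007.12258.

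\bibitem{IK} H.~Ishii and S.~Koike, {\it Viscosity solutions for monotone systems of second-order elliptic PDEs}, Comm. Partial Differential Equations 16 (1991), 1095--1128.

\bibitem{Kat} N.~Katzourakis, {\it Generalised solutions for fully nonlinear PDE systems and existence-uniqueness theorems}, J. Differential Equations 263 (2017), 641--686.

\bibitem{Kru} S.~N.~Kruzhkov, {\it First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970), 228--255.

\bibitem{LP} Q.~Lei and C.~S.~Pun, {\it Nonlocal fully nonlinear parabolic differential equations arising in time-inconsistent problems}, arXiv:2110.04237.

\bibitem{LWY} W.~Li, H.~Wang and J.~Yong, {\it Solvability of coupled forward-backward Volterra integral equations}, arXiv:2412.04268.

\bibitem{Lions} P.-L.~Lions, {\it Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions, III}, J. Funct. Anal. 86 (1989), 1--18.

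\bibitem{MWZZ} J.~Ma, Z.~Wu, D.~Zhang and J.~Zhang, {\it On well-posedness of forward-backward SDEs: a unified approach}, Ann. Appl. Probab. 25 (2015), 2168--2214.

\bibitem{PP} E.~Pardoux and S.~Peng, {\it Backward stochastic differential equations and quasilinear parabolic partial differential equations}, Lect. Notes Control Inf. Sci. 176, Springer, 1992, 200--217.

\bibitem{PPR} E.~Pardoux, F.~Pradeilles and Z.~Rao, {\it Probabilistic interpretation of a system of semi-linear parabolic partial differential equations}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 467--490.

\bibitem{Por} M.~Portilheiro, {\it Weak solutions for equations defined by accretive operators, I}, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 1193--1207.

\bibitem{PT} D.~Possama\"i and M.~Talbi, {\it Optimal control of Volterra integral diffusions and application to contract theory}, preprint, 2024.

\bibitem{RTZ} Z.~Ren, N.~Touzi and J.~Zhang, {\it Comparison of viscosity solutions of semi-linear path-dependent PDEs}, arXiv:1410.7281.

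\bibitem{ST} H.~M.~Soner and N.~Touzi, {\it Dynamic programming for stochastic target problems and geometric flows}, J. Eur. Math. Soc. 4 (2002), 201--236.

\bibitem{Tev} R.~Tevzadze, {\it Solvability of backward stochastic differential equations with quadratic growth}, Stochastic Process. Appl. 118 (2008), 503--515.

\bibitem{VZ} F.~Viens and J.~Zhang, {\it A martingale approach for fractional Brownian motions and related path dependent PDEs}, Ann. Appl. Probab. 29 (2019), 3489--3540.

\bibitem{WY} H.~Wang and J.~Yong, {\it Time-inconsistent stochastic optimal control problems and backward stochastic Volterra integral equations}, arXiv:1911.04995.

\bibitem{WYZ} H.~Wang, J.~Yong and J.~Zhang, {\it Path dependent Feynman--Kac formula for forward backward stochastic Volterra integral equations}, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022), 603--638. Numbering follows arXiv:2004.05825.

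\bibitem{XZ} H.~Xing and G.~\v{Z}itkovi\'c, {\it A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. 46 (2018), 491--550.

\bibitem{Zhang} J.~Zhang, {\it Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}, Springer, 2017.

\bibitem{Zhou} J.~Zhou, {\it Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications}, arXiv:2005.05309.

\end{thebibliography}

\end{document}
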